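\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Monot}{{\rm Monot}}
\newcommand{\Trap}{{\rm LocTrapp}}

\begin{document}
\title{Competing reinforcements: complete phase diagrams and a sharp trapping criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the phase diagrams of two processes studied by Erhard and Reis, a non conservative zero range process and the multi particle ant random walk. In the region left open for the walk, the answer depends on the graph: almost surely, the crossing numbers are eventually monotone if and only if there is no bridge. We also give a necessary and sufficient condition for trapping in circuits, for an arbitrary forward reinforcement and a monotone backward reinforcement with bounded growth ratios. The sufficiency part proves a conjecture of Erhard and Reis on exponential weights. An example shows that the criterion fails if no regularity is assumed.
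\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Description of the models}
Erhard and Reis \cite{ER} considered two processes on a finite connected graph $G=(V,E)$, in each of which several reinforcement functions act against one another.

In the \emph{non conservative zero range process} (NCZR), a site holding $k$ particles gains one with weight $W_1(k)$, loses one with weight $W_2(k)$, and sends one to a given neighbour with weight $W_3(k)$. Let ${\rm Creat}$ be the event that all late steps are creations, and ${\rm Mon}$ the event that they are all creations at a single site.

\begin{theorem}\label{t:zr}
Let $W_1(k)=k^p$, $W_2(k)=k^q$ and $W_3(k)=k^r$ for $k\ge1$, and put $u=\max\{q,r\}$.
\begin{enumerate}
\item If $p\le1+u$, then $\PP({\rm Creat})=0$.
\item If $p>\max\{1,1+u\}$, then $\PP({\rm Mon})=1$.
\item If $1+u<p\le1$, then $\PP({\rm Creat})=1$ and $\PP({\rm Mon})=0$.
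\end{enumerate}
\end{theorem}

In the \emph{ant random walk} (Ant RW), $N$ walkers share a record of the net number of crossings of each directed edge. An edge with crossing number $k>0$ has weight $W_1(k)$, and its reversal has weight $W_2(k)$. Let $\Monot$ be the event that all crossing numbers are eventually monotone. Let $\Trap$ be the event that the walkers end up turning around disjoint directed circuits. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$.

\begin{theorem}\label{t:phase}
Let $G$ contain a circuit, let $N\ge1$, and let $W_1(k)\asymp k^p$ and $W_2(k)\asymp k^q$ with $p,q\in\mathbb R$.
\begin{enumerate}
\item If $p\le1+q$, then $\PP(\Monot)=0$.
\item If $p>\max\{1,1+q\}$, then $\PP(\Trap)=1$.
\item If $1+q<p\le1$, then
\[
\PP(\Monot)=\begin{cases}1&\text{if $G$ has no bridge},\\0&\text{otherwise.}\end{cases}
\]
Moreover, $\PP(\Trap)$ equals $1$ if $G$ is a circuit and $0$ otherwise.
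\end{enumerate}
\end{theorem}

For pure powers, items (1) and (2) of both theorems are due to \cite{ER}. Item (3) is the whole of the region marked as unknown in their diagrams. On a bridgeless graph it is a new phase, in which the walkers select a random strongly connected orientation of all of $G$ and then obey it forever. Our third result concerns general weights.

\begin{theorem}\label{t:crit}
Let $G$ contain a circuit without being one, and let $N\ge1$. Let $W_1$ be any positive function, and let $W_2$ be monotone with $\sup_kW_2(k+1)/W_2(k)<\infty$. Then
\[
\PP(\Trap)=\begin{cases}1&\text{if }\displaystyle\sum_{k\ge1}\frac{1+W_2(k)}{W_1(k)}<\infty,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

For $W_1(k)=e^{\beta k}$ and $W_2(k)\le e^{\alpha k}$ with $\alpha>0$, trapping was proved in \cite{ER} when $\beta>\Delta\alpha$, where $\Delta$ is the maximal degree. It was conjectured there for all $\beta>\alpha$ (Remark~4.5 of the arXiv version). Theorem~\ref{t:strong} below proves the conjecture, and Theorem~\ref{t:crit} shows that this range is optimal. Proposition~\ref{p:example} shows that the assumptions on $W_2$ cannot simply be deleted. We do not obtain an exact criterion for irregular $W_2$.

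\subsubsection*{Literature}
The Ant RW goes back to Erhard, Franco and Reis \cite{EFR}, who proved trapping for one walker with $W_1(k)=1/W_2(k)=e^{\beta k}$. They asked about $W_1(k)=1/W_2(k)=k^p$. By Theorem~\ref{t:phase}, on a bridgeless graph other than a circuit this family has two thresholds: $p=1/2$ for monotonicity and $p=1$ for trapping. Other walks that localise on circuits are studied in \cite{LGR}.

\subsubsection*{Comparison with the edge reinforced random walk}
For reinforcement of undirected edges, summability of the reciprocal weights leads to localisation on one edge. This was established in increasing generality by Sellke \cite{Sellke}, Limic \cite{Limic}, Limic and Tarr\`es \cite{LT}, and Cotar and Thacker \cite{CT}. Theorem~\ref{t:crit} is a counterpart for the Ant RW, where the additional difficulty is that reinforcement can be undone.

\subsubsection*{Main ideas of the proof}
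The method of \cite{ER} bounds from below, uniformly in the environment, the probability of never stepping against the current. This is too much to ask in our setting. With exponential weights and $\beta$ close to $\alpha$, a backward step can be very likely at a vertex where the current splits.

We use the exponential clocks of Rubin \cite{Davis}, which Sellke \cite{Sellke} adapted to walks, together with the flow property of the crossing numbers from \cite{EFR,ER}. Backward steps are allowed, and Lemma~\ref{l:time} bounds the time they cost. Under strong reinforcement, this cost is smaller than the fluctuation of one well chosen clock, so the current cannot split. Under weak reinforcement, we show that the times spent at different vertices are comparable. For $p<0$ this requires an argument over many scales.

\subsection{Structure of the paper}
Section~\ref{s:pre} collects standard facts and Section~\ref{s:zr} treats the NCZR. Section~\ref{s:ant} defines the Ant RW and states the results in full. They are proved in Section~\ref{s:proofs}, and the example is in the Appendix.

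\section{Preliminaries}\label{s:pre}

\subsection{Graphs}
The graph $G$ is finite, simple and connected, with at least two vertices. A circuit has at least three vertices, all distinct. A bridge is an edge that lies on no circuit. By Robbins' theorem \cite{Robbins}, a connected multigraph without bridges has a strongly connected orientation.

\subsection{Probabilistic tools}
L\'evy's zero--one law states that $\PP(A\mid\mathcal F_n)\to\one_A$ almost surely for $A\in\mathcal F_\infty$. The conditional Borel--Cantelli lemma states that, for adapted $Z_n\in[0,1]$, the series $\sum Z_n$ and $\sum\EE[Z_n\mid\mathcal F_{n-1}]$ almost surely converge or diverge together. A series of independent exponential variables is almost surely finite if the sum of the means is finite, and almost surely infinite otherwise.

\subsection{Balls-in-bins}
In the balls-in-bins process with feedback $f>0$, each new ball joins a bin holding $k$ balls with probability proportional to $f(k)$.

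\begin{theorem}[Rubin, see \cite{Davis}]\label{t:rubin}
With finitely many bins, at least two, the probability that one bin receives all but finitely many balls is $1$ if $\sum1/f<\infty$, and $0$ otherwise.
\end{theorem}

\section{Non conservative zero range process}\label{s:zr}

Let $W_1>0$ and $W_2,W_3\ge0$, with $W_2(0)=W_3(0)=0$. From a configuration $\eta\in\mathbb N^V$, the chain creates a particle at $v$, annihilates one at $v$, or moves one from $v$ to a given neighbour. These steps have probabilities proportional to $W_1(\eta_v)$, $W_2(\eta_v)$ and $W_3(\eta_v)$. We call the last two \emph{removals} at $v$. Theorem~\ref{t:zr} is a special case of the following result, which needs no regularity.

\begin{theorem}
The probability of ${\rm Creat}$ is $1$ if $\sum(W_2+W_3)/W_1<\infty$, and $0$ otherwise. The probability of ${\rm Mon}$ is $1$ if $\sum(1+W_2+W_3)/W_1<\infty$, and $0$ otherwise.
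\end{theorem}

\begin{proof}
Put $g_v=(W_2+\deg(v)W_3)/W_1$, and suppose first that $\sum(W_2+W_3)/W_1<\infty$. Let $b_k$ and $d_k$ be the expected numbers of creations and removals at $v$ made while $\eta_v=k$, during the first $n$ steps. Then $d_k=g_v(k)b_k$. Two such creations are separated by a removal made while $\eta_v=k+1$, so
\[
d_k\le g_v(k)(1+d_{k+1}).
\]
We have $d_k=0$ for large $k$, and $g_v(k)\le1/2$ beyond some fixed $k_0$. Downward induction gives $d_k\le1$ for $k\ge k_0$, and then $\sup_kd_k\le C$ with $C$ independent of $n$. Hence the expected total number of removals at $v$ is at most $(1+C)\sum_k g_v(k)<\infty$.

Suppose now that the series diverges. Let $Z_n$ equal $\min\{1,g_v(\eta_v)\}$, evaluated before step $n$, if that step is a creation at $v$, and $0$ otherwise. On ${\rm Creat}$ we have $\sum Z_n=\infty$ for some $v$. The conditional mean of $Z_n$ is at most the conditional probability of a removal at $v$. By the conditional Borel--Cantelli lemma there are then infinitely many removals, so $\PP({\rm Creat})=0$.

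Finally, we compare with balls-in-bins as in \cite{ER}. A finite sequence of creations is no more likely for the NCZR than for the balls-in-bins process with feedback $W_1$. So, on the event of no removal after time $n$, the law of the future is dominated by the balls-in-bins law. By Theorem~\ref{t:rubin}, ${\rm Mon}$ agrees almost surely with ${\rm Creat}$ if $\sum1/W_1<\infty$, and is a null event otherwise.
\end{proof}

\section{The Ant random walk}\label{s:ant}

\subsubsection*{Definition of the model}
From now on $G$ contains a circuit and $W_1,W_2$ are positive. Set $W(k)=W_1(k)$ for $k>0$ and $W(k)=W_2(-k)$ for $k\le0$. The crossing number $c_n(x,y)$, also called the \emph{level} of $(x,y)$, is the number of jumps from $x$ to $y$ minus the number of jumps from $y$ to $x$ in the first $n$ steps. At each step one of the $N$ walkers is selected uniformly. If it is at $x$, it jumps to a neighbour $y$ with probability proportional to $W(c_n(x,y))$.

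A \emph{state} is a reachable value of the positions and levels. When we restart the chain from a state, $c_0$ denotes the levels of that state. Each walker enters and leaves a set alternately, so every state has the \emph{flow property}
\begin{equation}\label{flow}
\Big|\sum_{x\in U,\ y\notin U}c(x,y)\Big|\le N\qquad\text{for all }U\subset V.
\end{equation}

\subsubsection*{Long time behaviour}
A jump is \emph{backward} if it uses a directed edge of negative level. Thus $\Monot$ is the event that there are finitely many backward jumps. The event $\Trap\subset\Monot$ is that the directed edges used infinitely often form vertex-disjoint directed circuits. As in the introduction of \cite{ER}, these circuits may have unused chords. Write $\overline W_2(k)=\max_{j\le k}W_2(j)$.

\begin{theorem}\label{t:strong}
We have $\PP(\Trap)=1$ whenever
\begin{equation}\label{S}
\sum_{k\ge1}\frac{\overline W_2(k+a)}{W_1(k)}<\infty\qquad\text{for every }a\in\mathbb N.
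\end{equation}
\end{theorem}

\begin{theorem}\label{t:weak}
Let $G$ have no bridge, and let $W_1(k)\asymp k^p$ and $W_2(k)\asymp k^q$ with $1+q<p\le1$. Then $\PP(\Monot)=1$. Almost surely $|c_n(e)|\to\infty$ for every edge $e$, and the limiting signs define a strongly connected orientation of $G$. Every such orientation has positive probability.
\end{theorem}

\begin{proposition}\label{p:obs}
\begin{enumerate}
\item[(a)] If $\sum1/W_1=\infty$, then almost surely on $\Monot$ we have $|c_n(e)|\to\infty$ for every edge $e$.
\item[(b)] If $W_1(k)\asymp k^p$ and $W_2(k)\asymp k^q$ with $p\le1+q$, then $\PP(\Monot)=0$.
\item[(c)] If $W_2$ is non-decreasing, $\sup_kW_2(k+1)/W_2(k)<\infty$ and $\sum W_2/W_1=\infty$, then $\PP(\Trap)=0$.
\end{enumerate}
\end{proposition}

The running maximum in \eqref{S} cannot be replaced by $W_2$ itself.

\begin{proposition}\label{p:example}
There are weights with $\sum_k(1+W_2(k+a))/W_1(k)<\infty$ for every $a\in\mathbb Z$, and a graph on four vertices, such that $\PP(\Trap)<1$ for $N=1$.
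\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:phase} and~\ref{t:crit}]
The level of a bridge is bounded by \eqref{flow}. Hence, if $\sum1/W_1=\infty$, Proposition~\ref{p:obs}(a) shows that $\Monot$ is null when $G$ has a bridge, and that $\Trap$ is null unless $G$ is a circuit. On a circuit the two events coincide. The rest of Theorem~\ref{t:phase} follows from Proposition~\ref{p:obs}(b) and Theorems~\ref{t:strong} and~\ref{t:weak}.

In Theorem~\ref{t:crit}, convergence of the series implies \eqref{S}. If the series diverges, then either $\sum1/W_1=\infty$, which we have just treated, or $W_2$ is unbounded and Proposition~\ref{p:obs}(c) applies.
\end{proof}

\section{Proofs for the Ant RW}\label{s:proofs}

We run the process in continuous time. To each directed edge $(x,y)$ and each $j\in\mathbb Z$ attach an independent Poisson clock of rate $W(j)$. This clock runs only while the selected walker is at $x$ and $c(x,y)=j$. When it rings, the walker jumps to $y$ and a new selection is made. The jump chain is the Ant RW.

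Let $\xi_{xy}(j)$ be the running time of this clock until its first ring. These variables are independent exponentials with means $1/W(j)$. On restarting from a stopping time we use fresh clocks. Let $L_x(t)$ be the time up to $t$ during which the selected walker is at $x$. Let $\zeta\le\infty$ be the total duration of all steps. The first time of an event that never happens is taken to be $\zeta$.

For a stopping time $\tau$ and a predictable $g\ge0$,
\begin{equation}\label{comp}
\EE\sum_{t\le\tau}g_t\one\{\text{jump from $x$ to $y$ at $t$}\}=\EE\int_0^\tau g\,W(c(x,y))\,dL_x .
\end{equation}
Moreover, almost surely, the jumps of a given predictable type are finite in number exactly when their integrated rate is finite. When $\tau$ is clear from the context we write
\[
\ell_x=\EE L_x(\tau),\qquad \ell^*=\max_x\ell_x .
\]
We may assume these are finite when absorbing terms, by passing to $\tau\wedge M$ and letting $M\to\infty$. The constants $C<\infty$ and $\gamma>0$ may change from line to line. They depend on $G$, $N$, $W$, and on any indicated parameter.

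\begin{lemma}\label{l:circ}
An edge of level $k>N$ lies on a directed circuit whose levels are all at least $(k-N)/|E|$. Furthermore, $\sup_n\max_e|c_n(e)|=\infty$ almost surely.
\end{lemma}

\begin{proof}
Let the edge be $(x,y)$, and let $U$ be the set reachable from $y$ along edges of level at least $(k-N)/|E|$. If $x\notin U$, the net flow into $U$ exceeds $N$, contradicting \eqref{flow}. For the second claim, only finitely many states satisfy $\max|c|\le M$. From each of them this set can be left with positive probability, by sending a walker around a circuit repeatedly.
\end{proof}

The next lemma is our main tool. Put $\rho(j)=W(-j-1)/W(j)$, so that $\rho(j)=W_2(j+1)/W_1(j)$ for $j\ge1$.

\begin{lemma}\label{l:time}
For every directed edge $(x,y)$, set $J\subset\mathbb Z$ and stopping time $\tau$,
\[
\int_0^\tau\one\{c(x,y)\in J\}\,dL_x\le\sum_{j\in J}\xi_{xy}(j)+R,
\qquad\text{where }R\ge0\text{ and }\EE R\le\ell_y\sup_J\rho .
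\]
\end{lemma}

\begin{proof}
Let $R$ be the total time for which the clocks $(x,y,j)$, $j\in J$, have run after their first rings, up to $\tau$. If clock $(x,y,j)$ has rung $n_j$ times, then by \eqref{comp} it contributes $\EE(n_j-1)^+/W(j)$ to $\EE R$. Two of its rings are separated by a jump from $y$ to $x$ at level $-j-1$. By \eqref{comp} again, the contribution is at most $\rho(j)\,\EE\int_0^\tau\one\{c(x,y)=j+1\}\,dL_y$. Now sum over $j$.
\end{proof}

\subsection{Obstructions to monotonicity}
We prove Proposition~\ref{p:obs}.

(a) On $\Monot$, let $U\ne\emptyset$ be the set of endpoints of edges with $|c_n|\to\infty$. By \eqref{flow}, each $x\in U$ has an outgoing edge $(x,y)$ whose level tends to $+\infty$. Hence $L_x(\zeta)\ge\sum_{j\ge1}\xi_{xy}(j)=\infty$. An edge at $x$ of eventually constant level would then be crossed infinitely often, which is absurd. So all edges at $x$ have $|c_n|\to\infty$, and $U=V$ by connectedness.

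(b) By Lemma~\ref{l:circ}, there is a vertex $y$ at which $K_y=\max_zc(y,z)$ is unbounded. When $K_y=k$ is large, \eqref{flow} gives $-\min_zc(y,z)\asymp k$. Backward jumps from $y$ then have rate at least $\gamma k^q$. Before $K_y$ first exceeds $k$, the time spent at $y$ with $K_y=k$ is at least $\min_z\xi_{yz}(k)$. Since $\sum k^{q-p}=\infty$, we have $\sum_kk^q\min_z\xi_{yz}(k)=\infty$ almost surely. So there are infinitely many backward jumps.

(c) On $\Trap$, take consecutive edges $(x,y)$ and $(y,z)$ of a limiting circuit. By \eqref{flow} their levels differ by at most some random $a<\infty$. The integrated rate of backward jumps from $y$ to $x$ is at least $\sum_{j>a}W_2(j-a)\xi_{yz}(j)$. This is almost surely infinite for every $a$, contradicting $\Monot$. \qed

\subsection{Strong reinforcement}
We prove Theorem~\ref{t:strong}. Put $\Theta(k)=\sum_{j\ge k}1/W_1(j)$. By \eqref{S}, as $k\to\infty$,
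\begin{equation}\label{tail}
\rho(k)\to0\qquad\text{and}\qquad\overline W_2(k+a)\Theta(k)\to0\quad\text{for every }a.
\end{equation}

Let $D$ be a strongly connected directed subgraph whose initial levels are at least $k$. Let $\tau$ be no later than the first time one of them falls below $k$. For large $k$, Lemma~\ref{l:time} gives $\ell_x\le\Theta(k)+\ell_y/2$ for each edge $(x,y)$ of $D$. Therefore
\begin{equation}\label{barrier}
\ell_x\le2\Theta(k)\qquad\text{for every vertex $x$ of }D.
\end{equation}
By \eqref{comp}, the probability that some level in $D$ ever falls below $k$ is at most $2|E|W_2(k)\Theta(k)$, which tends to $0$.

\medskip
\emph{First step: $\zeta<\infty$ almost surely.}
Let $U=\{x:L_x(\zeta)=\infty\}$. By Lemma~\ref{l:circ}, for every $k$ a directed circuit with all levels at least $k$ appears at some time. Applying the preceding estimates to it and letting $k\to\infty$ shows that $U\ne V$ almost surely.

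Let $x\in U$ and $y\notin U$ be neighbours. Every clock of $(y,x)$ rings finitely often, so $c_n(x,y)$ converges in $[-\infty,\infty]$. The limit is not finite, since the corresponding clock of $(x,y)$ would ring infinitely often. Nor is it $+\infty$. Indeed, Lemma~\ref{l:time}, stopped when $L_y$ reaches an arbitrary value $M$, shows that $\int\one\{c(x,y)\ge1\}\,dL_x<\infty$ almost surely on $\{y\notin U\}$. Thus all levels from $U$ to its complement tend to $-\infty$. By \eqref{flow}, $U=\emptyset$.

Consequently every clock rings finitely often, and each level is eventually constant or tends to $\pm\infty$. By Lemma~\ref{l:circ}, the components of the directed graph formed by the edges with $c_n\to+\infty$ are strongly connected. Fix a strongly connected $D$ and $b\in\mathbb N$. Let $\mathcal E$ be the event that $c_n\to+\infty$ on $D$, while $|c_n|\le b$ at all times on every other edge of $G$ that meets $D$. There are countably many such events, and every component gives rise to one. Put $a=|V|(N+|E|b)$.

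\medskip
\emph{Second step: $\PP(\mathcal E)=0$ unless $D$ is a circuit.}
Suppose that $D$ is not a circuit. Call an edge of $D$ \emph{branching} if its tail has at least two outgoing edges in $D$. Let $\mu$ be the least level of a branching edge.

On $\mathcal E$, once all levels in $D$ are positive, \eqref{flow} shows that a non-branching edge has level at least that of any edge of $D$ entering its tail, minus $N+|E|b$. Following a directed path from a branching edge, we get $\min_Dc\ge\mu-a$.

Since $0<\rho(j)\to0$, infinitely many $m$ satisfy
\begin{equation}\label{record}
\rho(m)=\max_{j\ge m}\rho(j).
\end{equation}
For such an $m$, restart the process at the first time that $\mu=m$, and suppose that $\min_Dc\ge m-a$ at that time. On $\mathcal E$ this is the case for all large $m$. There are distinct edges $e=(x,y)$ and $e'=(x,y')$ of $D$ with $c(e)=m\le c(e')$.

Let $\tau$ be the first time that a level in $D$ falls below $m-a$, or that $c(e')$ falls below $m$. By \eqref{comp}, \eqref{barrier} and \eqref{tail},
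\[
\PP(\tau<\zeta)\le C\,\overline W_2(m)\Theta(m-a)=o(1).
\]
Put $S=\sum_{j\ge m}\xi_e(j)$ and $S'=\sum_{j\ge m}\xi_{e'}(j)$. On $\mathcal E$, the edge $e$ passes every level $j\ge m$, so $L_x(\zeta)\ge S$. On $\{\tau=\zeta\}$, Lemma~\ref{l:time} for $e'$ gives $L_x(\zeta)\le S'+R$. Here, by \eqref{record}, \eqref{barrier} and \eqref{tail},
\[
\EE R\le2\rho(m)\Theta(m-a)=\frac{2W_2(m+1)\Theta(m-a)}{W_1(m)}=\frac{o(1)}{W_1(m)} .
\]
On the other hand, $S-S'$ is the sum of $\xi_e(m)-\xi_{e'}(m)$ and an independent symmetric variable. Hence
\[
\PP\big(S-S'>1/W_1(m)\big)\ge\tfrac14\exp(-1)>\tfrac1{11}.
\]
So for large $m$ satisfying \eqref{record}, the conditional probability of $\mathcal E$ at the restarting time is at most $11/12$. L\'evy's law gives $\PP(\mathcal E)=0$.

\medskip
\emph{Third step: no late backward jumps.}
Let $D$ be a circuit. Restart when all its levels are first at least $m$. Stop at the next backward jump on $D$, or when the bound $b$ is violated. Until then, consecutive edges $(x,y)$ and $(y,z)$ of $D$ satisfy $c(x,y)\le c(y,z)+a$. Also, the time spent at $y$ with $c(y,z)=j$ is at most $\xi_{yz}(j)$. By \eqref{comp}, the probability of stopping at a backward jump on $D$ is at most
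\[
|V|\sum_{j\ge m}\overline W_2(j+a)/W_1(j),
\]
which tends to $0$. So, on $\mathcal E$, there are almost surely finitely many backward jumps on $D$. The three steps together give $\Trap$. \qed

\subsection{Weak reinforcement}
For the rest of this section we work under the assumptions of Theorem~\ref{t:weak}. In particular $q<0$ and $\rho(j)\asymp j^{q-p}$ for $j\ge1$.

Given $F\subset E$ with nonzero initial levels, we orient its edges so that these levels are positive. Let $\sigma_F$ be the first time that an edge of $F$ is crossed backward or reaches twice its initial level. The theorem rests on three lemmas.

\begin{lemma}\label{l:stay}
Fix $\varepsilon>0$. Consider initial states with $\min|c_0|\ge m$ and, if $p<0$, also $\min|c_0|\ge\varepsilon\max|c_0|$. The probability that a backward jump ever occurs tends to $0$ as $m\to\infty$, uniformly over these states.
\end{lemma}

\begin{lemma}\label{l:pos}
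Let $p\ge0$ and $m\ge1$. There is $\delta>0$ such that, from every state, a state with $\min|c|\ge m$ is reached with probability at least $\delta$.
\end{lemma}

\begin{lemma}\label{l:neg}
Let $p<0$ and $\varepsilon\in(0,1)$. There are $\varepsilon'\in(0,\varepsilon)$, $\delta>0$ and $K_0$ with the following property. Suppose that $K=\max|c_0|\ge K_0$ and $E=F\sqcup H$ with $H\ne\emptyset$. Suppose also that $c_0\ge\varepsilon K$ on $F$ and $|c_0|<\varepsilon'K$ on $H$. Then, with probability at least $\delta$, $\max_H|c|$ becomes at least $\varepsilon'K$ before $\sigma_F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
For $p\ge0$, Lemmas~\ref{l:stay} and~\ref{l:pos} bound $\PP(\Monot\mid\mathcal F_n)$ below by a positive constant. L\'evy's law gives $\PP(\Monot)=1$.

For $p<0$, let $K_n=K_n^{(1)}\ge\dots\ge K_n^{(|E|)}$ be the ordered values of $|c_n|$. Let $\mathcal A_j$ be the event that, for some $\varepsilon>0$, we have $K_n^{(j)}\ge\varepsilon K_n$ at times with arbitrarily large $K_n$. Lemma~\ref{l:circ} gives $\PP(\mathcal A_1)=1$.

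Suppose that $\PP(\mathcal A_j\setminus\mathcal A_{j+1})>0$ for some $j<|E|$. Then there are $\varepsilon$ and $K_*\ge K_0$ such that the following event has positive probability, with $\varepsilon'$ and $K_0$ from Lemma~\ref{l:neg}:
\begin{itemize}
\item $K_n^{(j)}\ge\varepsilon K_n$ at times with arbitrarily large $K_n$, and
\item $K_n^{(j+1)}<\varepsilon'K_n/2$ whenever $K_n\ge K_*$.
\end{itemize}
At each time of the first kind with $K_n\ge K_*$, Lemma~\ref{l:neg} bounds the conditional probability of this event by $1-\delta$. This contradicts L\'evy's law. Hence $\PP(\mathcal A_{|E|})=1$. Lemma~\ref{l:stay} now gives $\limsup_n\PP(\Monot\mid\mathcal F_n)=1$ almost surely, so $\PP(\Monot)=1$.

In both cases, Proposition~\ref{p:obs}(a) and Lemma~\ref{l:circ} give the divergence of all levels and strong connectivity. Finally, a strongly connected orientation has a closed directed walk covering all edges. With positive probability the process begins with one walker following it $m$ times. Lemma~\ref{l:stay} then applies for large $m$.
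\end{proof}

\subsection{Comparing the times spent at different vertices}
Let $E=F\sqcup H$, with $c_0\ge m$ on $F$ and $|c_0|\le b$ on $H$, where $b\ge1$ and $m\ge2(N+|E|b)$. By Lemma~\ref{l:circ}, the components of $(V,F)$ are strongly connected. We call them \emph{blocks}; a block may be a single vertex.

\begin{lemma}\label{l:block}
In this setting, let $\tau\le\sigma_F$ be a stopping time up to which $|c|\le b$ on $H$. If $p<0$, assume also that $c_0\le m/\varepsilon$ on $F$. Then every block $A$ satisfies
\[
\max_A\ell\le C\min_A\ell+Cb\,m^{-p},
\]
where $C$ may depend on $\varepsilon$ if $p<0$.
\end{lemma}

\begin{proof}
Let $\emptyset\ne U\subsetneq A$. By \eqref{flow}, the numbers of forward $F$-jumps leaving and entering $U$ up to $\tau$ differ by at most $Cb$. Let $w\ge\gamma m^p$ be the largest value of $c_0(e)^p$ over the edges of $F$ leaving $U$.

Every edge $e$ of $F$ entering $U$ has $c_0(e)^p\le Cw$. For $p<0$ this follows from the extra assumption. For $p\ge0$ it holds because, by \eqref{flow}, the total level leaving $U$ along $F$ is at least half the total level entering. Now \eqref{comp} gives
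\[
w\min_U\ell\le Cw\max_{A\setminus U}\ell+Cb .
\]
Apply this to the sets $U$ carrying the $j$ largest values of $\ell$, for $1\le j<|A|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stay}]
Take $F=E$, so that $V$ is the only block. We first check that, for $p<0$, with probability $1-o(1)$ we have
\begin{equation}\label{ratio}
\max_Fc\le C_\varepsilon\min_Fc\qquad\text{until the first backward jump.}
\end{equation}
By the strong law of large numbers, with probability $1-o(1)$ all edges $e$ and all $k\ge m$ satisfy
\[
\sum_{1\le j\le k}\xi_e(j)\le Ck^{1-p}\qquad\text{and}\qquad\sum_{k/2\le j<k}\xi_e(j)\ge\gamma k^{1-p}.
\]
Let $e$ and $e'$ both leave $x$. Before the first backward jump, either $c(e)<2c_0(e)\le2c(e')/\varepsilon$, or $\gamma c(e)^{1-p}\le L_x\le Cc(e')^{1-p}$. So the levels leaving a vertex are comparable. By \eqref{flow}, every level entering a vertex is then at most $C_\varepsilon$ times every level leaving it. Strong connectivity gives \eqref{ratio}.

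Now let $p\le1$ be arbitrary. Divide time into epochs, each ending at the time $\sigma_E$ of the restarted process. Stop at the first backward jump. For $p<0$, also stop if an epoch would begin with the inequality in \eqref{ratio} violated.

Condition on the start of an epoch, and let $m'\ge m$ be the least level at that time. The epoch ends by a doubling or by a backward jump, so \eqref{comp} gives
\[
1\le C\ell^*\big((m')^{p-1}+(m')^q\big)\le C\ell^*(m')^{p-1}.
\]
For large $m$, the error term $C(m')^{-p}$ in Lemma~\ref{l:block} is therefore negligible compared with $\ell^*$. We get $\ell^*\le C\min_V\ell$.

The probability that the epoch ends with a backward jump on $e=(x,y)$ is thus at most $Cc(e)^q\ell_y\le Cc(e)^q\ell_x$. By \eqref{comp}, this is at most $C$ times the expected sum of $j^{q-p}$ over the levels $j$ from which $e$ is crossed forward during the epoch. No level is used twice. Summing over epochs and edges gives the bound $C\sum_{j\ge m}j^{q-p}=o(1)$.
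\end{proof}

\subsection{The case $p\ge0$}
We prove Lemma~\ref{l:pos}. Choose $m=b_0<b_1<\dots<b_{|E|+1}$, each sufficiently large in terms of the previous one. Some interval $(b_i,b_{i+1})$ contains no value of $|c_0|$. Write $b=b_i$ and $B=b_{i+1}$, and put $H=\{|c_0|\le b\}$ and $F=E\setminus H$. We may assume that $H\ne\emptyset$.

Contract the blocks. The resulting multigraph has edge set $H$ and no bridge, so we may give it a strongly connected orientation. At each block, order the outgoing edges cyclically, loops included. Call an $H$-jump \emph{regular} if it uses the next edge in this order, as in a rotor walk.

Suppose that the first $M$ jumps along $H$ are regular. The outgoing edges of a block are used equally often, up to one. The departures from a block number at least the arrivals minus $N$. By strong connectivity, every edge of $H$ is used at least $\gamma M-C$ times. So for a suitable $M=M(b)$, all levels in $H$ end up at least $m$. Meanwhile they stay bounded in absolute value by $b'=b+M$.

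It therefore suffices to prove the following for large $B$. From any state with $c\ge B$ on $F$ and $|c|\le b'$ on $H$, with probability at least $\gamma_{b'}$ the next $H$-jump is regular and no backward $F$-jump precedes it.

If $p=0$, lead one walker through its block to the regular edge and across it. Each of these boundedly many steps has probability at least $\gamma_{b'}$.

If $p>0$, let $\tau$ be the minimum of $\sigma_F$ and the time of the first $H$-jump. Since $p\le1$ and $q<0$, \eqref{comp} gives $1\le C_{b'}\ell^*$. By Lemma~\ref{l:block}, a block $A$ on which $\ell^*$ is attained satisfies
\[
\min_A\ell\ge\gamma\ell^*-C(b'+1)B^{-p}\ge\gamma_{b'}
\]
for large $B$. By \eqref{comp}, the jump at $\tau$ uses the regular edge of $A$ with probability at least $\gamma_{b'}$. \qed

\subsection{The case $p<0$}
We prove Lemma~\ref{l:neg}. Here $C$ and $\gamma$ may depend on $\varepsilon$, but not on $\varepsilon'$ or $K$. We take $\varepsilon'$ small and $K$ large, so that the blocks are defined. Put $\kappa=K^p$ and $h=\max_H|c|$. Before $\sigma_F$, all forward rates on $F$ are comparable to $\kappa$. Define
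\[
u(x)=-\sum_{y:\,\{x,y\}\in F}c(x,y).
\]
An $F$-jump from $x$ to $y$ moves one unit of $u$ from $x$ to $y$, and $H$-jumps do not change $u$. The function $u$ sums to zero on each block. By \eqref{flow},
\begin{equation}\label{u}
\Big|u(x)-\sum_{y:\,\{x,y\}\in H}c(x,y)\Big|\le N .
\end{equation}

\medskip
\emph{First step: comparison across blocks.}
Restart at any time before $\sigma_F$. Let $\tau\le\sigma_F$ be a stopping time up to which $h\le k$, where $1\le k\le2\varepsilon'K$. We claim that
\begin{equation}\label{harnack}
\ell^*\le C\min_V\ell+Ck/\kappa .
\end{equation}
For $\{x,y\}\in H$ and $d\ge1$, Lemma~\ref{l:time} with $J=[d,k]$ gives
\begin{equation}\label{blocked}
\EE\int_0^\tau\one\{c(x,y)\ge d\}\,dL_x\le Ck^{1-p}+Cd^{q-p}\ell_y .
\end{equation}
Note that $k^{1-p}\le k/\kappa$.

Next we show that $|u(x)|$ is rarely large while the selected walker is at $x$. Let $A$ be a block with at least two vertices, and let ${\rm dist}$ be the directed distance in $A$. Put
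\[
f_z=\sum_{x\in A}\lambda^{-{\rm dist}(x,z)}u(x),\qquad f=\max_{z\in A}f_z .
\]
We have $|f_z-u(z)|\le|V|\lambda^{-1}\max_A|u|$ and $\max_Au\ge|V|^{-1}\max_A|u|$. So, for a large constant $\lambda$, we have $f\ge\gamma\max_A|u|$, and every maximiser $z$ satisfies $u(z)\ge f/2$.

From a vertex $x\ne z$ of $A$, one forward $F$-jump raises $f_z$ by $(\lambda-1)\lambda^{-{\rm dist}(x,z)}$. Each of the others lowers it by at most $\lambda^{-{\rm dist}(x,z)}$. For large $\lambda$, forward jumps thus give $f_z$ a drift of at least $\gamma\kappa$ per unit of $L_x$. Per unit of $L_z$, the drift is at least $-C\kappa$.

The increment of $\max\{f,d\}$ is non-negative when $f\le d$. Otherwise it is at least the increment of a maximising $f_z$. The total change up to $\tau$ is at most $Ck$ by \eqref{u}, and there is at most one backward $F$-jump. Hence \eqref{comp} yields
\[
\gamma\kappa\sum_{x\in A}\EE\int_0^\tau\one\{f>d\}\,dL_x\le Ck+C\kappa\sum_{z\in A}\EE\int_0^\tau\one\{u(z)>d/2\}\,dL_z .
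\]
For large $d$, the inequality $u(z)>d/2$ forces an $H$-edge out of $z$ of level at least $\gamma d$. So \eqref{blocked} bounds the last sum by $Ck/\kappa+Cd^{q-p}\ell^*$. On one-vertex blocks, $u=0$.

Fix any vertex $x$. We have shown that, outside a set of times of expected $L_x$-measure at most $Ck/\kappa+Cd^{q-p}\ell^*$, we have $|u(x)|\le Cd$ and all $H$-edges out of $x$ have level below $d$. By \eqref{u}, all $H$-edges at $x$ then satisfy $|c|\le C_1d$ for a constant $C_1$. Lemma~\ref{l:time} with $J=[-C_1d,C_1d]$ now gives, for $\{x,y\}\in H$,
\[
\ell_x\le C_d(\ell_y+k/\kappa)+Cd^{q-p}\ell^* .
\]
For $\{x,y\}\in F$ the same bound follows from Lemma~\ref{l:block}.

Thus, for neighbours $x,y$ and every $\eta>0$, we have $\ell_x\le C_\eta(\ell_y+k/\kappa)+\eta\ell^*$. This property is transitive: use $\eta/C_\eta$ in place of $\eta$ for the second pair. So it holds for all $x,y$. Taking $\ell_x=\ell^*$ and $\eta=1/2$ proves \eqref{harnack}.

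\medskip
\emph{Second step: doubling $h$.}
Let $k_0$ be a large constant. Restart before $\sigma_F$, at a time when $h=k\in[k_0,\varepsilon'K)$. At least one of the following holds:
\begin{enumerate}
\item[(I)] $u(z)\ge k/(3|V|)$ for some vertex $z$;
\item[(II)] $H$ contains a directed circuit whose levels are all at least $k/(2|E|)$.
\end{enumerate}
To see this, take $(x,y)$ in $H$ of level $k$. Let $U$ be the set reachable from $y$ along $H$-edges of level at least $k/(2|E|)$. If $x\in U$, then (II) holds. Otherwise the net $H$-flow out of $V\setminus U$ is at least $k/2$, and \eqref{u} gives (I).

Fix one of the two cases. Let $\tau$ be the first time that $h=2k$, that $\sigma_F$ occurs, or that the following \emph{failure} occurs. In case (I), failure means that $u(z)<k/(6|V|)$. In case (II), it means a backward jump on the circuit, and we let $z$ be any vertex of the circuit. Since $\tau$ is an exit time from a finite set of states, it comes after finitely many steps.

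In both cases, $z$ has an outgoing $H$-edge of level at least $\gamma k$ at every time before $\tau$. By \eqref{blocked},
\[
\ell_z\le Ck^{1-p}+Ck^{q-p}\ell^* .
\]
For large $k_0$, combining this with \eqref{harnack} gives $\ell^*\le Ck/\kappa$. Hence the expected number of $F$-jumps up to $\tau$ is at most $Ck$. The probability of a backward $F$-jump is at most $CK^qk/\kappa\le Ck/K$.

In case (I), failure requires $\gamma k$ jumps from $z$ along $F$. Its probability is therefore at most
\[
C\kappa\ell_z/k\le C(k/K)^{|p|}+Ck^{q-p}.
\]
In case (II), applying \eqref{blocked} around the circuit gives $\ell_x\le Ck^{1-p}$ at each of its vertices. So failure has probability at most $Ck^{q+1-p}$.

Repeat this with $2k,4k,\dots$ until $h\ge\varepsilon'K$. The expected total number of $F$-jumps is at most $C\varepsilon'K$. Suppose that at most $\varepsilon K/2$ such jumps were made before the first round. Then an edge of $F$ doubles during the rounds with probability at most $C\varepsilon'$. Summing the geometric series, the probability that we do not reach $h\ge\varepsilon'K$ before $\sigma_F$ is at most
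\[
C\big(k_0^{q+1-p}+(\varepsilon')^{|p|}+\varepsilon'\big).
\]
We fix $k_0$ and $\varepsilon'$ so that this is at most $1/2$.

\medskip
\emph{Third step: reaching $h=k_0$.}
Suppose that $h<k_0$ initially. It remains to show that, with probability bounded below, $h$ reaches $k_0$ after boundedly many $F$-jumps, all of them forward. In this step constants may depend on $k_0$.

Call the components of $(V,H)$ \emph{islands}. Each island contains the tail of an edge of $F$. Suppose that one such edge has been \emph{designated} for each island. Let $\tau$ be the first time that $h=k_0$ or an $F$-jump occurs. We claim that, with probability at least $\gamma$, either $h=k_0$ at $\tau$ or the jump at $\tau$ follows a designated edge forward.

Indeed, suppose that an $F$-jump occurs at $\tau$ with probability at least $1/2$. All rates on $F$ are at most $C\kappa$, so $\ell^*\ge\gamma/\kappa$. Lemma~\ref{l:time} gives $\ell_x\le C(1+\ell_y)$ for $\{x,y\}\in H$. Since $\kappa$ is small, $\ell\ge\gamma/\kappa$ throughout some island, and \eqref{comp} proves the claim. Thus, unless $h$ reaches $k_0$ first, any fixed number of successive $F$-jumps are all designated, with probability bounded below.

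Pick $e=\{v,v'\}\in H$ and contract the components of $(V,H\setminus\{e\})$. Since $G-e$ is connected and the blocks are strongly connected, the oriented edges of $F$ make the contracted graph strongly connected. Let $I$ and $I'$ be the components of $v$ and $v'$. For every component other than $I$, designate an edge of $F$ that leads closer to $I$.

If $I=I'$, the components are the islands and $I$ contains a circuit of $H$. Designate any edge for $I$. Within $N|V|$ designated jumps some walker is in $I$. We then lead it to the circuit, and around it until $h=k_0$. This takes boundedly many steps. Each has probability at least $\gamma$, because $W$ is bounded above.

If $I\ne I'$, let the island $I\cup I'$ use the edge designated for $I'$. Then no designated edge starts in $I$, and each walker enters $I$ along $F$ at least once in any $|V|$ of its designated jumps. The only edge of $H$ leaving $I$ is $e$. By \eqref{flow}, $M$ designated jumps raise $c(v,v')$ by at least $M/|V|-3N$. So $h$ reaches $k_0$ within boundedly many such jumps. \qed

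\appendix
\section{Proof of Proposition~\ref{p:example}}

Let $g_i=2^{12i}$. Set $W_1(k)=k^2$ and $W_2(k)=1$, with the following exceptions for each $i\ge1$:
\begin{itemize}
\item on the $i$th \emph{gate} $g_i\le k<g_i+2^i$, set $W_1(k)=2^{10i}$ and $W_2(k+1)=2^{8i}$;
\item on the $i$th \emph{plateau} $5g_i/4\le k<7g_i/4$, set $W_1(k)=2^{16i}$.
\end{itemize}
For $k\ge g_i$ we have $W_1(k)\ge2^{10i}$, and
\begin{equation}\label{sums}
\sum_{k\ge g_i}\frac1{W_1(k)}=O(2^{-4i}),\quad
\sum_{k\ge g_i}\frac1{W_1(k)^2}=O(2^{-19i}),\quad
\sum_{k\ge g_i}\rho(k)=O(2^{-i}).
\end{equation}
For fixed $a$ and large $i$, the $i$th gate contributes $O(2^{-i})$ to $\sum_kW_2(k+a)/W_1(k)$. So the required series converge.

The graph consists of two branches $x\to y\to z$ and $x\to y'\to z$, and a return edge $z\to x$. One walker starts at $x$. Whenever it is at $x$, the state is the pair $(s,s')$ of levels of the branches, and $c(z,x)=s+s'$.

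Write $g=g_i$ and $g'=g_{i+1}$. We show that from $(g,g)$ the walker reaches $(g',g')$ with probability $1-O(2^{-i})$. Every state $(g_i,g_i)$ is reached with positive probability. So with positive probability both branches are used infinitely often, and $\Trap$ fails.

\medskip
\emph{First phase.} Run until the walker is at $x$ with $\min\{s,s'\}=2g$. Abort if there is a backward jump, or if a branch reaches $g'+2^{i+1}$. The latter requires
\[
\sum_{g\le j<g'+2^{i+1}}\xi_{xy}(j)-\sum_{g\le j<2g}\xi_{xy'}(j)\le0,
\]
or the same inequality with $y$ and $y'$ exchanged. The left side has mean at least $2^{-9(i+1)}$ and variance $O(2^{-19i})$. So this has probability $O(2^{-i})$.

A backward jump from $y$ or $y'$ has probability $O(2^{-i})$ by the last sum in \eqref{sums}. The level $c(z,x)$ stays in $[2g,g'+3g]$, which meets no plateau. Thus $\ell_z=O(2^{-9i})$, and a backward jump from $z$ has probability $O(2^{-i})$. At $x$, the backward rate differs from $1$ on at most $2^{i+1}$ visits, and on each of them a backward jump has probability $O(4^{-i})$. The other visits contribute at most $\ell_x=O(2^{-4i})$. So we abort with probability $O(2^{-i})$.

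\medskip
\emph{Second phase.} By symmetry we start with $2g=s'\le s<g'+2^{i+1}$. Run until the walker is at $x$ with $\min\{s,s'\}=g'$. Abort at any of the following:
\begin{itemize}
\item a jump from $x$ along a branch of level at least $g'$;
\item a backward jump on the return edge;
\item a backward jump on a branch edge of level at most $g'$.
\end{itemize}
At each visit to $x$ some branch has level in $[2g,g')$, and each branch passes each such level only once. Therefore $\ell_x\le2\sum_{k\ge2g}k^{-2}=O(2^{-12i})$. The first two kinds of jump have rate $O(2^{10i})$, so they have probability $O(4^{-i})$. The third kind has rate $1$ per edge, and probability $O(2^{-4i})$ by \eqref{sums}.

Suppose that we do not abort. If initially $s\le g'$, the phase ends at $(g',g')$. Otherwise $s$ can only decrease, and never below $g'$, while $c(z,x)$ passes through the whole of plateau $i+1$. This provides at least $g'/2$ visits to $z$ at which the return edge has weight $2^{16(i+1)}$.

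As long as $s>g'$, each such visit is followed by the two backward jumps $z\to y\to x$ with conditional probability at least $\gamma2^{-8i}4^{-i}$. These two jumps lower $s$ by one. Fewer than $2^{i+1}$ such successes are needed to bring $s$ to $g'$. By comparison with a binomial variable of mean at least $\gamma4^i$, the probability that $s$ remains above $g'$ is $O(4^{-i})$. Hence the phase ends at $(g',g')$ with probability $1-O(2^{-i})$. \qed

\begin{thebibliography}{9}
\bibitem{CT} C.~Cotar and D.~Thacker, \emph{Edge- and vertex-reinforced random walks with super-linear reinforcement on infinite graphs}, Ann. Probab. 45 (2017), 2655--2706.
\bibitem{Davis} B.~Davis, \emph{Reinforced random walk}, Probab. Theory Related Fields 84 (1990), 203--229.
\bibitem{EFR} D.~Erhard, T.~Franco and G.~Reis, \emph{The directed edge reinforced random walk: the ant mill phenomenon}, J. Stat. Phys. 190 (2023), article 18.
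\bibitem{ER} D.~Erhard and G.~Reis, \emph{Stochastic processes with competing reinforcements}, Ann. Appl. Probab. 34 (2024), 4513--4553. Our references are to the version arXiv:2105.00880.
\bibitem{LGR} L.~C.~Le Goff and O.~Raimond, \emph{Vertex reinforced non-backtracking random walks: an example of path formation}, arXiv:1506.01239.
\bibitem{Limic} V.~Limic, \emph{Attracting edge property for a class of reinforced random walks}, Ann. Probab. 31 (2003), 1615--1654.
\bibitem{LT} V.~Limic and P.~Tarr\`es, \emph{Attracting edge and strongly edge reinforced walks}, Ann. Probab. 35 (2007), 1783--1806.
\bibitem{Robbins} H.~E.~Robbins, \emph{A theorem on graphs, with an application to a problem of traffic control}, Amer. Math. Monthly 46 (1939), 281--283.
\bibitem{Sellke} T.~Sellke, \emph{Reinforced random walk on the $d$-dimensional integer lattice}, Markov Process. Related Fields 14 (2008), 291--308.
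\end{thebibliography}
\end{document}
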